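\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vy}{\bm{y}}
\newcommand{\vm}{\bm{m}}
\newcommand{\vs}{\bm{s}}
\newcommand{\three}{\bm{3}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mK}{\mathbf{K}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\title{Exact Simulation in Autobidding Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Autobidders with return-on-spend (RoS) constraints keep adjusting their bids in response to one another, and the resulting dynamics can be complicated. Anagnostides, Gemp, Piliouras, and Spendlove (2026) proved that these dynamics simulate, to any accuracy, every robustly bounded system in which each nonlinearity involves only its own coordinate. Their proof rests on a fast gadget that approximately negates a multiplier, and on an analysis of its error.

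We give a shorter proof that needs no such analysis. We run the target system next to its mirror image, and subtract a linear term that vanishes when the two copies agree. The result is the utility profile of a market with two autobidders per coordinate. For Lipschitz systems the simulation is \emph{exact}, so the known proof of chaos in Chua's circuit applies directly to a market with six autobidders. A variant of the argument simulates every bounded polynomial system, including Lorenz's, which answers a question of the same authors.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Many online advertisers leave their bidding to software. The advertiser names a \emph{return-on-spend (RoS)} target, and an \emph{autobidder} tries to buy as much value as that target permits~\citep{Aggarwal19,Aggarwal24}. A basic way of doing so is to multiply all values by one number, raising that number while the constraint is slack and lowering it while the constraint is violated. In a second-price auction, one agent's bid is another agent's price. These feedback rules therefore form a coupled dynamical system.

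\citet{Leme24} showed that this system can oscillate, and that it can simulate linear differential equations. \citet{AGPS26} went well beyond the linear case. Their main result (Theorem~3.7 in their paper) concerns systems $d\vx/dt=F(\vx)$ in which $F_i$ is a linear function of $\vx$ plus a nonlinear function of $x_i$. It says that, if the orbits are robustly bounded, then some of the multipliers in a suitable market follow $F$ up to an arbitrarily small error. Since Chua's circuit has this form, the theorem is the basis of their case for chaos in continuous time. In this paper we ask how much of the construction is needed, and whether the error is needed at all.

\subsection{Our results: simulation without error}

We give a short, self-contained proof of the simulation theorem in its full generality (Theorem~\ref{thm:main}). The market has exactly $2d$ autobidders for a $d$-dimensional target. When $F$ is Lipschitz, the error is zero and the boundedness of the orbits need not be robust.

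\paragraph{Proof of the simulation theorem}
The difficulty is one of signs. It is easy to build a market in which each utility \emph{decreases} in every multiplier, but $F$ may contain positive feedback. \citet{AGPS26} give each variable $x_i$ a partner $y_i$ that stands for $3-x_i$, so that a positive dependence on $x_i$ becomes a negative dependence on $y_i$. Their partner chases its intended value through $dy_i/dt=\lambda(3-x_i-y_i)$. It lags behind, and the lag has to be estimated as $\lambda\to\infty$.

We keep the partners but change their equation. The velocity of $\three-\vx$ is known in advance, so the partners can simply be given that velocity:
\[
\frac{d\vx}{dt}=F(\vx)-\mK(\vx+\vy-\three),
\qquad
\frac{d\vy}{dt}=-F(\three-\vy)-\mK(\vx+\vy-\three).
\]
Here $\three=(3,\dots,3)$. For \emph{any} matrix $\mK$ and any orbit $\vx(t)$ of $F$, the pair $(\vx(t),\three-\vx(t))$ solves this system. We are thus free to pick the entries of $\mK$ at least as large as the slopes of $F$. Every right-hand side is then nonincreasing in every variable, and three kinds of items turn the system into a market (Lemma~\ref{lem:market}).

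Several parts of the original proof disappear. There is no fast time scale, and hence no integral formula for the partner and no $O(\ln\lambda/\lambda)$ tracking estimate (Lemmas~3.4 and~3.5 there). There is no lag that could push the multipliers out of their range. The entries of the linear part are not split by sign, and constants need no auxiliary autobidders.

\paragraph{Consequences and extensions}
Exactness lets us import the theorem of \citet{Galias97} on Chua's circuit as it stands. This gives a market with six autobidders and positive topological entropy (Corollary~\ref{cor:chua}); for the approximate simulation, the corresponding property was checked numerically. Section~\ref{sec:ext} contains two further results, neither of which is used for the main theorem. First, the subspace $\vx+\vy=\three$ is attracting, so the construction tolerates an inexact initialization and a finite supply of items. Second, subtracting a quadratic term in place of a linear one handles coupled nonlinearities. In particular, Lorenz's system can be simulated exactly; \citet{AGPS26} asked whether it can be simulated even approximately.

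\subsection{Related work}

The argument combines existing auction gadgets with classical ideas about competitive systems.

\paragraph{Autobidding systems}
The dynamics are those of \citet{Leme24}, as is the item that one autobidder wins at a price set by another. The continuum of reserve prices that produces a nonlinearity, and the use of $3-x_i$ as a negation, are due to \citet{AGPS26}. We reprove what we use in Lemma~\ref{lem:market}. Theirs is the only earlier proof of the simulation theorem that we know of. In the opposite direction, \citet{Afiouni26} give conditions under which budget pacing dynamics converge in second-price markets.

\paragraph{Competitive systems}
\citet{Smale76} embedded arbitrary smooth dynamics in a competitive system by adding a strongly competitive term that vanishes on an invariant hyperplane. His construction does not provide a market, since the nonlinearities in it may be coupled. Giving each variable a dual, so that a system sits inside a monotone system of twice the dimension, goes back to Gouz\'e; see \citet{Gouze94} and the account of \citet{Sontag06}. In the coordinates $(\vx,\three-\vy)$, our system is a pair of identical systems with diffusive coupling, and Proposition~\ref{prop:robust} is a standard synchronization estimate for such pairs (cf.~\citealp{Fujisaka83}). Our contribution is the observation that doubling together with a Smale-type term stays within the class that auctions can implement.

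\paragraph{Complex dynamics in games}
\citet{Andrade21} showed that replicator dynamics can approximate very general flows, including Lorenz's. Section~\ref{sec:coupled} follows their plan of approximating by a polynomial field and then embedding it with extra variables. The embedding that auctions require is different.

\section{Preliminaries}
\label{sec:prels}

We use the model of \citet{AGPS26}. Throughout, $\|\cdot\|$ is the Euclidean norm and
\[
I=[1.05,1.95],\qquad J=[1.1,1.9].
\]
Both intervals are preserved by $t\mapsto 3-t$, and $J$ lies in the interior of $I$.

\subsection{Auctions with RoS constraints}

An \emph{instance} consists of $n$ autobidders and a collection of items. Autobidder $i$ holds a \emph{multiplier} $m_i$, and bids $m_iv$ on an item for which it has value $v\ge0$. Each item goes to the highest bidder at the second-highest bid. An item may carry a \emph{reserve price}, which acts as one more, fixed bid. An instance may also contain a \emph{continuum} of items, described by a nonnegative density over reserve prices; values and payments are then integrated against that density. Reserve prices and continua are both used in the original proof. The tie-breaking rule will play no role.

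The \emph{utility} $u_i(\vm)$ is the total value that $i$ wins minus its total payment. It is additive over items. With RoS targets normalized to $1$, autobidder $i$ maximizes value subject to $u_i(\vm)\ge0$.

\subsection{Autobidding dynamics}

Each multiplier moves at a rate equal to the slack in its constraint:
\begin{equation}
\label{eq:dynamics}
\frac{dm_i}{dt}=u_i(\vm),\qquad i=1,\dots,n.
\end{equation}

\section{Simulating nonlinear systems and Chua's circuit}
\label{sec:main}

We first prove the simulation theorem, with no step deferred, and then apply it to Chua's circuit.

\subsection{The simulation theorem}

The target is a system $\Sigma$ of the form
\begin{equation}
\label{eq:target}
\frac{dx_i}{dt}=F_i(\vx)=\sum_{j=1}^d\mA_{ij}x_j+h_i(x_i),\qquad i=1,\dots,d,
\end{equation}
started from some set $X_0$ of initial conditions. By moving $\mA_{ii}x_i$ into $h_i$, we take $\mA_{ii}=0$. If the orbits lie in $[-B,B]^d$, the change of variables $x_i\mapsto1.5+0.4x_i/B$ places them in $J^d$ and preserves the form~\eqref{eq:target}. With this normalization, which \citet{AGPS26} also make, their hypotheses imply the following.

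\begin{assumption}
\label{ass:main}
Each $h_i:\R\to\R$ is continuous, and
\begin{enumerate}
\item[(i)] the orbits of $F$ from $X_0$ stay in $J^d$ for all $t\ge0$;
\item[(ii)] for some $\epsilon_0>0$, the same is true of every continuous $\hat F$ with $\|F-\hat F\|\le\epsilon_0$ on $J^d$.
\end{enumerate}
\end{assumption}

They assume in addition that $h_i$ has a bounded derivative almost everywhere. Their proof recovers $h_i$ by integrating that derivative, so the intended case is that of Lipschitz $h_i$. We treat that case first; the merely continuous case will follow at once.

\subsubsection{Competitive utilities}

All the reasoning about auctions is in the next lemma.

\begin{lemma}
\label{lem:market}
Let $g_1,\dots,g_n:I\to\R$ be Lipschitz and nonincreasing, and let $c_{ij}\ge0$ for $i\ne j$. There is an instance with $n$ autobidders in which
\[
u_i(\vm)=g_i(m_i)-\sum_{j\ne i}c_{ij}m_j\qquad\text{for all }\vm\in I^n\text{ and all }i.
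\]
\end{lemma}

\begin{proof}
For each $i$ we create the following items. Values and reserve prices that are not mentioned are zero.
\begin{enumerate}
\item For each $j\neq i$ with $c_{ij}>0$, one item worth $2c_{ij}$ to $i$ and $c_{ij}$ to $j$. Since $2m_i>m_j$, autobidder $i$ wins it and gains $2c_{ij}-c_{ij}m_j$.
\item A continuum of items worth $1$ per unit to $i$, with density $\rho(p)=g_i'(p)/(1-p)\ge0$ at reserve price $p\in I$. Autobidder $i$ wins those with $p<m_i$. As $g_i$ is Lipschitz, it gains
\[
\int_{1.05}^{m_i}(1-p)\rho(p)\,dp=g_i(m_i)-g_i(1.05).
\]
\item One item for the constant $C=g_i(1.05)-2\sum_{j\ne i}c_{ij}$ that is still missing. It is worth some $v>20|C|$ to $i$ and has reserve price $v-C>0$. Since $m_iv\ge v+v/20>v-C$, autobidder $i$ wins it and gains $C$.
\end{enumerate}
No other autobidder wins any of these items, so they affect only $u_i$. Adding the gains proves the claim.
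\end{proof}

\subsubsection{Exact negation}

Suppose that $F$ is $\lambda$-Lipschitz on $I^d$, where $\lambda>0$. Varying one coordinate at a time shows that $|\mA_{ij}|\le\lambda$ and that each $h_i$ is $\lambda$-Lipschitz on $I$. Let $\mK$ be any $d\times d$ matrix whose entries are all at least $\lambda$, and consider
\begin{equation}
\label{eq:double}
\begin{aligned}
\frac{d\vx}{dt}&=F(\vx)-\mK(\vx+\vy-\three),\\
\frac{d\vy}{dt}&=-F(\three-\vy)-\mK(\vx+\vy-\three).
\end{aligned}
\end{equation}

\begin{lemma}
\label{lem:negation}
There is an instance with $2d$ autobidders, with multipliers $(\vx,\vy)$, whose dynamics~\eqref{eq:dynamics} coincide with~\eqref{eq:double} on $I^{2d}$. If $\vx(t)$ is an orbit of $F$ that stays in $J^d$, then $(\vx(t),\three-\vx(t))$ is the unique solution of these dynamics from its initial point.
\end{lemma}

\begin{proof}
Up to additive constants, the right-hand sides for $x_i$ and $y_i$ are, respectively,
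\begin{gather*}
\bigl[h_i(x_i)-\mK_{ii}x_i\bigr]-\sum_{j\ne i}(\mK_{ij}-\mA_{ij})x_j-\sum_{j}\mK_{ij}y_j,\\
\bigl[-h_i(3-y_i)-\mK_{ii}y_i\bigr]-\sum_{j\ne i}(\mK_{ij}-\mA_{ij})y_j-\sum_{j}\mK_{ij}x_j.
\end{gather*}
By the choice of $\mK$, both brackets are Lipschitz and nonincreasing on $I$, and the coefficients $\mK_{ij}-\mA_{ij}$ and $\mK_{ij}$ are nonnegative. Lemma~\ref{lem:market}, with the constants included in the brackets, gives the instance.

Along the curve $(\vx(t),\three-\vx(t))$ the terms containing $\mK$ vanish. The right-hand side of~\eqref{eq:double} is then $(F(\vx(t)),-F(\vx(t)))$, which is the velocity of the curve. So the curve is a solution. It stays in the interior of $I^{2d}$, where the utilities are Lipschitz, so it is the only one.
\end{proof}

\subsubsection{Completing the proof}

We recall the notion of simulation used by \citet[Definition~3.6]{AGPS26}.

\begin{definition}[Approximate simulation]
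A system $d\vx/dt=\hat F(\vx)$ \emph{$\epsilon$-simulates} $\Sigma$ if its orbits satisfy $\|F(\vx(t))-\hat F(\vx(t))\|\le\epsilon$ for all $t\ge0$.
\end{definition}

\begin{theorem}
\label{thm:main}
Let $\Sigma$ be a system of the form~\eqref{eq:target} that satisfies Assumption~\ref{ass:main}, and let $\epsilon>0$. There is an instance with $2d$ autobidders such that, for every $\vx_0\in X_0$, the dynamics~\eqref{eq:dynamics} started at $(\vx_0,\three-\vx_0)$ stay in $J^{2d}$, and their projection to the first $d$ coordinates $\epsilon$-simulates $\Sigma$.

If the functions $h_i$ are Lipschitz on $I$, this holds with $\epsilon=0$, and part~(ii) of the assumption is not needed.
\end{theorem}

\begin{proof}
If the $h_i$ are Lipschitz on $I$, apply Lemma~\ref{lem:negation} to $F$. Otherwise, replace each $h_i$ on $I$ by a piecewise-linear interpolant. By uniform continuity, we can make the resulting field $\hat F$ satisfy $\|F-\hat F\|\le\min\{\epsilon,\epsilon_0\}$. This field has the form~\eqref{eq:target} and is Lipschitz on $I^d$, and by~(ii) its orbits from $X_0$ stay in $J^d$. Lemma~\ref{lem:negation}, applied to $\hat F$, gives an instance whose first $d$ multipliers obey $d\vx/dt=\hat F(\vx)$.
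\end{proof}

The initialization $\vy(0)=\three-\vx(0)$ is the same one that the original proof uses \citep[Lemma~3.5]{AGPS26}.

\subsection{Chua's circuit}
\label{sec:chua}

Chua's circuit is the system
\[
C_1\frac{dx_1}{dt}=G(x_2-x_1)-\gamma(x_1),\qquad
C_2\frac{dx_2}{dt}=G(x_1-x_2)+x_3,\qquad
L\frac{dx_3}{dt}=-x_2-R_0x_3,
\]
where $\gamma(x)=G_bx+\frac12(G_a-G_b)(|x+1|-|x-1|)$. Take $C_1=1$, $C_2=9.3515$, $L=0.06913$, $G=1/0.33065$, $G_a=-3.4429$, $G_b=-2.1849$, and $R_0=0.00036$. For these parameters, \citet{Galias97} gave a computer-assisted proof that a Poincar\'e map of the flow contains a deformed horseshoe. We use his result in the following form: the flow has a compact invariant set $\Lambda$, swept out by the horseshoe, on which its time-one map has positive topological entropy.

\begin{corollary}
\label{cor:chua}
There is an instance with six autobidders whose dynamics~\eqref{eq:dynamics} have positive topological entropy on a compact invariant subset of $J^6$.
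\end{corollary}

\begin{proof}
The circuit is Lipschitz and has the form~\eqref{eq:target}. Rescale it so that $\Lambda\subseteq J^3$. By Lemma~\ref{lem:negation}, the map $\vx\mapsto(\vx,\three-\vx)$ conjugates the flow on $\Lambda$ to the autobidding flow on the image of $\Lambda$. Conjugacy preserves topological entropy.
\end{proof}

\section{Robustness and coupled nonlinearities}
\label{sec:ext}

We now turn to the two extensions. Their proofs are in Appendix~\ref{app:proofs}.

\subsection{Inexact initialization and finitely many items}

The original negation gadget forgets a wrong initial value. Ours does too, provided the diagonal of $\mK$ is a little larger. The same estimate allows for errors in the utilities.

\begin{proposition}
\label{prop:robust}
Let $F$ be $\lambda$-Lipschitz on $I^d$, and take $\mK_{ii}=2\lambda$ and $\mK_{ij}=\lambda$ for $i\ne j$. Let $(\vx,\vy):[0,T]\to I^{2d}$ be absolutely continuous, and suppose that it satisfies each line of~\eqref{eq:double} almost everywhere, up to an error of norm at most $\delta\ge0$. Put $\vs=\vx+\vy-\three$. Then, for almost every $t\in[0,T]$,
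\begin{align*}
\|\vs(t)\|&\le e^{-\lambda t}\|\vs(0)\|+2\delta/\lambda,\\
\Bigl\|\frac{d\vx}{dt}-F(\vx)\Bigr\|&\le(d+1)\lambda e^{-\lambda t}\|\vs(0)\|+(2d+3)\delta.
\end{align*}
\end{proposition}

This also covers markets with finitely many items. In Lemma~\ref{lem:market}, approximate $g_i$ uniformly by a nonincreasing step function. A drop of size $a$ at $p\in I$ is produced by a single item of value $a/(p-1)$ and reserve price $pa/(p-1)$. Hence, for any $\delta>0$, a finite instance with the same $2d$ autobidders has utilities within $\delta$ of~\eqref{eq:double} on $I^{2d}$. The proposition applies to each of its solutions for as long as that solution remains in $I^{2d}$.

\subsection{Polynomial systems}
\label{sec:coupled}

An item that has both a rival bidder and a reserve price is sold at the larger of the two. This yields cross terms that are concave, rather than just linear.

\begin{lemma}
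\label{lem:concave}
Lemma~\ref{lem:market} remains true if each term $-c_{ij}m_j$ is replaced by $g_{ij}(m_j)$, where $g_{ij}:I\to\R$ is $C^2$, concave, and nonincreasing.
\end{lemma}

In Section~\ref{sec:main}, a linear term that vanishes along the simulated orbits made the utilities monotone. A quadratic term of the same kind makes them concave as well. Products of coordinates can then be written as sums of powers of averages, with one autobidder for each average.

\begin{theorem}
\label{thm:poly}
Let $F$ be a polynomial vector field on $\R^d$. There are an instance with some number $n$ of autobidders and a map $\Phi:J^d\to J^n$, whose first $d$ coordinates are the identity, with the following property. For every orbit $\vx(t)$ of $F$ that stays in $J^d$, the curve $\Phi(\vx(t))$ is the unique solution of~\eqref{eq:dynamics} from its initial point.

Consequently, for every $\epsilon>0$, every continuous vector field that satisfies~(i) and~(ii) of Assumption~\ref{ass:main} is $\epsilon$-simulated by a projection of autobidding dynamics, whether or not it has the form~\eqref{eq:target}.
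\end{theorem}

The system of \citet{Lorenz63} is quadratic, and its attractor lies in a compact forward-invariant ellipsoid. After rescaling, its flow on that ellipsoid is therefore simulated exactly. We make no claim here about orbits that start outside the image of $\Phi$.

\section{Conclusions}

The simulation theorem follows from two facts. A market can realize any nonincreasing Lipschitz dependence on an autobidder's own multiplier, together with any nonincreasing linear dependence on the others. And a system of the form~\eqref{eq:target}, run alongside its mirror image, can be brought into that shape without changing the simulated orbits. Since no error is introduced in the Lipschitz case, results about the target carry over to the market unchanged. Our exact constructions use a continuum of items, and it would be interesting to know which nonlinear systems a finite market can simulate exactly.

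\begin{thebibliography}{99}

\bibitem[Afiouni and Kroer(2026)]{Afiouni26}
S.~Afiouni and C.~Kroer.
Convergence of pacing dynamics in second-price auction markets.
arXiv:2611.39388, 2026.

\bibitem[Aggarwal et~al.(2019)]{Aggarwal19}
G.~Aggarwal, A.~Badanidiyuru, and A.~Mehta.
Autobidding with constraints.
In \emph{Web and Internet Economics (WINE)}, 2019.

\bibitem[Aggarwal et~al.(2024)]{Aggarwal24}
G.~Aggarwal et~al.
Auto-bidding and auctions in online advertising: A survey.
\emph{SIGecom Exchanges}, 22(1):159--183, 2024.

\bibitem[Anagnostides et~al.(2026)]{AGPS26}
I.~Anagnostides, I.~Gemp, G.~Piliouras, and K.~Spendlove.
Chaos in autobidding auctions.
arXiv:2602.09118, 2026.

\bibitem[Andrade et~al.(2021)]{Andrade21}
G.~P. Andrade, R.~Frongillo, and G.~Piliouras.
Learning in matrix games can be arbitrarily complex.
In \emph{Conference on Learning Theory (COLT)}, 2021. arXiv:2103.03405.

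\bibitem[Fujisaka and Yamada(1983)]{Fujisaka83}
H.~Fujisaka and T.~Yamada.
Stability theory of synchronized motion in coupled-oscillator systems.
\emph{Progress of Theoretical Physics}, 69(1):32--47, 1983.

\bibitem[Galias(1997)]{Galias97}
Z.~Galias.
Positive topological entropy of Chua's circuit: A computer assisted proof.
\emph{International Journal of Bifurcation and Chaos}, 7(2):331--349, 1997.

\bibitem[Gouz\'e and Hadeler(1994)]{Gouze94}
J.-L. Gouz\'e and K.~P. Hadeler.
Monotone flows and order intervals.
\emph{Nonlinear World}, 1:23--34, 1994.

\bibitem[Lorenz(1963)]{Lorenz63}
E.~N. Lorenz.
Deterministic nonperiodic flow.
\emph{Journal of the Atmospheric Sciences}, 20(2):130--141, 1963.

\bibitem[Paes~Leme et~al.(2024)]{Leme24}
R.~Paes~Leme, G.~Piliouras, J.~Schneider, K.~Spendlove, and S.~Zuo.
Complex dynamics in autobidding systems.
In \emph{ACM Conference on Economics and Computation (EC)}, 2024. arXiv:2406.19350.

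\bibitem[Smale(1976)]{Smale76}
S.~Smale.
On the differential equations of species in competition.
\emph{Journal of Mathematical Biology}, 3:5--7, 1976.

\bibitem[Sontag(2006)]{Sontag06}
E.~D. Sontag.
Monotone and near-monotone network structure (part~I).
arXiv:q-bio/0612032, 2006.

\end{thebibliography}

\appendix

\section{Omitted proofs}
\label{app:proofs}

Here we prove the three statements of Section~\ref{sec:ext}.

\begin{proof}[Proof of Proposition~\ref{prop:robust}]
The matrix $\mK$ is symmetric, with eigenvalues in $[\lambda,(d+1)\lambda]$. Adding the two lines of~\eqref{eq:double} gives
\[
\frac{d\vs}{dt}=F(\vx)-F(\three-\vy)-2\mK\vs+\bm{e},\qquad\|\bm{e}\|\le2\delta.
\]
The points $\vx$ and $\three-\vy$ lie in $I^d$ and differ by $\vs$. Hence
\[
\Bigl\langle\vs,\frac{d\vs}{dt}\Bigr\rangle\le\lambda\|\vs\|^2-2\lambda\|\vs\|^2+2\delta\|\vs\|.
\]
It follows that $\frac{d}{dt}\|\vs\|\le-\lambda\|\vs\|+2\delta$ almost everywhere. (At an interior time where $\vs=0$, the function $\|\vs\|$ has a minimum, so its derivative is zero if it exists.) Multiplying by $e^{\lambda t}$ and integrating gives the first bound. The second follows from $\|d\vx/dt-F(\vx)\|\le(d+1)\lambda\|\vs\|+\delta$.
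\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:concave}]
Fix $i\ne j$, and write $g=g_{ij}$ and $z^+=\max\{z,0\}$. By Taylor's formula,
\[
g(m_j)=g(1.05)+g'(1.05)(m_j-1.05)+\int_I(m_j-p)^+g''(p)\,dp.
\]
Create a continuum of items worth $2$ per unit to $i$ and $1$ per unit to $j$, with density $-g''(p)\ge0$ at reserve price $p\in I$. Autobidder $i$ bids more than $2$, so it wins all of them, and it pays $\max\{m_j,p\}=p+(m_j-p)^+$ per unit. Its gain is therefore the integral above plus a constant. The rest of $g(m_j)$ is affine with slope $g'(1.05)\le0$. After doing this for every pair, apply Lemma~\ref{lem:market} with $c_{ij}=-g_{ij}'(1.05)$, absorbing all constants into the functions $g_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $F$ have degree at most $D$. List as $\ell_1,\dots,\ell_N$ all the averages $(x_{i_1}+\dots+x_{i_r})/r$ with $1\le r\le D+1$ and repeated indices allowed, starting with $\ell_i=x_i$ for $i\le d$. The polarization identity
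\[
r!\,x_{i_1}\cdots x_{i_r}=\sum_{\emptyset\ne S\subseteq\{1,\dots,r\}}(-1)^{r-|S|}\Bigl(\sum_{a\in S}x_{i_a}\Bigr)^r
\]
shows that every polynomial of degree at most $D+1$ equals $\sum_jq_j(\ell_j(\vx))$ for some univariate polynomials $q_j$.

Put $n=N+1$, and define
\[
\Phi_j=\ell_j\quad(j\le N),\qquad\Phi_n=2-\frac1{5N}\sum_{j=1}^N\ell_j^2.
\]
On $J^d$ we have $\ell_j\in J$ and $\Phi_n\in[1.278,1.758]\subset J$. For each $k\le n$, the polynomial $\langle\nabla\Phi_k,F\rangle$ has degree at most $D+1$, so it equals $\sum_{j\le N}q_{kj}(\ell_j(\vx))$ for some univariate polynomials $q_{kj}$. Set
\[
u_k(\vm)=\sum_{j=1}^Nq_{kj}(m_j)-\mu\Bigl(m_n-2+\frac1{5N}\sum_{j=1}^Nm_j^2\Bigr),\qquad k=1,\dots,n.
\]
Choose $\mu>0$ so large that each function $t\mapsto q_{kj}(t)-\mu t^2/(5N)$ has negative first and second derivatives on $I$. The dependence on $m_n$ is linear with slope $-\mu$. By Lemma~\ref{lem:concave}, the $u_k$ are the utilities of an instance on $I^n$.

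At $\vm=\Phi(\vx)$ the term containing $\mu$ vanishes, so $u_k(\Phi(\vx))=\langle\nabla\Phi_k(\vx),F(\vx)\rangle$. By the chain rule, $\Phi(\vx(t))$ solves~\eqref{eq:dynamics}. It stays in the interior of $I^n$, where the utilities are Lipschitz, so it is the only solution from its initial point.

Finally, let $F$ be continuous and satisfy~(i) and~(ii). By the Weierstrass approximation theorem, some polynomial field $\hat F$ satisfies $\|F-\hat F\|\le\min\{\epsilon,\epsilon_0\}$ on $J^d$. Its orbits from $X_0$ stay in $J^d$ by~(ii). Applying the first part to $\hat F$ gives an instance whose first $d$ multipliers obey $d\vx/dt=\hat F(\vx)$.
\end{proof}

\end{document}
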